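\documentclass{amsart}
\usepackage{amssymb,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rt}{rt}
\DeclareMathOperator{\depth}{depth}
\def\m{\mathfrak m}\def\n{\mathfrak n}\def\p{\mathfrak p}\def\tf{\mathfrak t}
\def\J{\mathcal J}\def\I{\mathcal I}\def\LL{\mathcal L}\def\rr{\mathcal R}
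\def\Sa{\mathcal S}\def\Sb{\overline{\mathcal S}}\def\Ab{\overline A}
\def\M{\mathcal M}\def\N{\mathcal N}\def\D{\mathcal D}\def\E{\mathcal E}
\def\K{\mathcal K}\def\W{\mathcal W}\def\OO{\mathcal O}
\def\PP{\mathbb P}\def\GG{\mathbb G}\def\Sch{\mathbb S}
\def\T{\underline T}\def\Kb{\overline K}

\title[Height Three Gorenstein Ideals with Many Generators]{The Equations of Rees Algebras of Height Three Gorenstein Ideals with Arbitrarily Many Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Weaver found the equations of the Rees algebra of a linearly presented height three Gorenstein ideal with $d+1$ generators in a $d$-dimensional hypersurface ring. We describe the defining ideal for any number of generators, and more generally over any graded Cohen--Macaulay ring. We characterize when Weaver's iteration still produces this ideal, and obtain minimal equations for $d+2$ generators. We also show that the relation type can be doubly exponential in $d$, already over a quadric hypersurface.
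\end{abstract}

\maketitle

\section{Introduction}

The Rees algebra $\rr(I)=R[It]$ of an ideal $I$ with $n$ generators is the coordinate ring of the blowup along $V(I)$. It is a quotient of $R[T_1,\ldots,T_n]$ by the \emph{defining ideal} $\J$. The equations that are linear in the $T_i$ generate the ideal $\LL$ of the symmetric algebra, and the problem is to find the others. The largest $T$-degree of a minimal generator of $\J$ is the \emph{relation type} $\rt(I)$.

We consider perfect Gorenstein ideals of grade three, which have alternating presentation matrices $\varphi$ \cite{BE}, under the usual condition $G_d$ with $d=\dim R$. For $R$ a polynomial ring and $\varphi$ linear, Morey \cite{Morey} found $\J$ when $n=d+1$; see also Johnson \cite{Johnson}. Kustin, Polini and Ulrich \cite{KPU} then treated every $n$. Their equations are minors and coefficients of Pfaffians, of $T$-degree at most $d$. For nonlinear $\varphi$ and $n=d+1$ there is the duality of Cid-Ruiz, Polini and Ulrich \cite{CPU}. In recent work, which we know through the account in \cite{Mon}, Polini, Ulrich and Weaver treat certain ideals for which $I_1(\varphi)$ is a monomial almost complete intersection.

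Weaver \cite{W2} extended Morey's theorem to a hypersurface ring $R=S/(f)$, where $S=k[x_0,\ldots,x_d]$ and $\deg f=m$. He assumes that $\varphi$ is linear, that its entries generate the maximal ideal, and that $n=d+1$, which forces $d$ to be even. His equations arise by repeatedly adjoining a column to a Jacobian dual matrix and taking the greatest common divisor of the maximal minors. One would like to remove the hypothesis $n=d+1$, as \cite{KPU} did for Morey's theorem. We do so here, and we determine how far the iteration itself extends.

Regard $\LL$ and $\J$ as ideals of $S[T_1,\ldots,T_n]$ containing $f$. Put $A=k[T_1,\ldots,T_n]$ and $\tf=(T_1,\ldots,T_n)$. Let $\psi$ be the linear lift of $\varphi$ to $S$, and let $B$ be its $(d+1)\times n$ Jacobian dual. Each set $\sigma$ of $d$ columns gives a linear map
\[
\Delta_\sigma:S_1\to A,\qquad v\mapsto\det[B_\sigma\,|\,v].
\]
Let $\N\subseteq\Hom_k(S_1,A)$ be the $A$-module that these maps generate. Its \emph{prolongations} are
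\begin{equation}\label{prol}
\N^{(i)}=\{\lambda\in\Hom_k(S_i,A)\mid (v\mapsto\lambda(hv))\in\N\text{ for all }h\in S_{i-1}\}.
\end{equation}
For $1\le i\le m$ fix an expression $f=\sum_a h_ah_a'$ with $h_a\in S_i$ and $h'_a\in S_{m-i}$. For $\lambda\in\N^{(i)}$ put $\lambda*f=\sum_a\lambda(h_a)h_a'$.

\begin{theorem}\label{intro1}
Let $k$ be an infinite field and $m\ge2$. Let $I$ be a linearly presented perfect Gorenstein $R$-ideal of grade $3$ that satisfies $G_d$, with any number $n>d$ of generators. Then
\[
\J=\Big(\LL+I_{d+1}(B)+\sum_{i=1}^m(\N^{(i)}*f)\Big):\tf ,
\]
and the colon adds equations in at most one $T$-degree.
\end{theorem}

We deduce this from Theorem~\ref{morley}, which describes $\J$ over any standard graded Cohen--Macaulay ring and does not require $\varphi$ to be linear. In both theorems the equations are explicit forms evaluated at the solutions of a linear system over $A$.

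Weaver's iteration uses only those solutions that are products of the $\Delta_\sigma$. Let $\I$ be the ideal it produces when no greatest common divisors are taken (Algorithm~\ref{alg}). For $n=d+1$, taking them amounts to saturating $\I$ with respect to $\tf$. The hypothesis on $I_{n-d}(\psi)$ in the next theorem is equivalent to Weaver's hypothesis on $I_1(\varphi)$ when $n\le d+2$.

\begin{theorem}\label{intro2}
Assume in addition that $\hgt I_{n-d}(\psi)=d+1$. Then $\J=\I:\tf^\infty$ if and only if
\begin{equation}\tag{$H_m$}
\hgt I_{d+2-j}(B)\ge\min\{n,\;j(n-d-1)+2\}\qquad\text{for }2\le j\le m.
\end{equation}
In this case $\J$ and $\I$ agree in all $T$-degrees $\ge md$, and $\rt(I)\le md$. The condition $(H_m)$ always holds for $n=d+1$, and it holds for general $\varphi$ for every $n$. If $n=d+2$, it is equivalent to
\[
\J=\I+\big(\gcd I_{d+1}(B)\big),
\]
and then $\rt(I)=md$.
\end{theorem}

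For $n=d+2$, the first nontrivial case in odd dimension, we also give a minimal generating set. For $n\ge d+3$ we do not list the minimal equations. Our last result shows that no list of minors and Pfaffians like those in \cite{KPU,W2} can cover all $n$.

\begin{theorem}\label{intro3}
For every $r\ge4$ there is a quadric hypersurface ring of dimension $d=44r-1$ and an ideal $I$ as in Theorem~\ref{intro1}, with $\hgt I_{n-d}(\psi)=d+1$ and $n\le d^2+d$, such that
\[
\rt(I)\ge 2^{2^{r-1}}-1.
\]
\end{theorem}

Several of our tools are borrowed. Computing $\J/\LL$ from the complexes of Kustin and Ulrich \cite{KU} by local cohomology is the method of \cite{KPU}. The determinants in Theorem~\ref{morley} are a version of Jouanolou's Morley forms \cite{Jou}, which were applied to Rees algebras in \cite{CPU}; the underlying duality is used over complete intersection rings in \cite{W3}. The iteration goes back to \cite{CHW,BM,W1}. Theorem~\ref{intro2} uses Schur complexes \cite{ABW} and the geometric method \cite{Weyman}. Theorem~\ref{intro3} imports the examples of Koh \cite{Koh}, in the spirit of McCullough and Peeva \cite{MP}.

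The paper is organized as follows. Section~\ref{prelims} collects the complexes that we need. Section~\ref{cm} treats Cohen--Macaulay rings, and Section~\ref{hyp} specializes to hypersurface rings and proves Theorem~\ref{intro1}. In Section~\ref{iter} we study the iteration, prove Theorem~\ref{intro2}, and bound the depth of $\rr(I)$. Theorem~\ref{intro3} is proved in Section~\ref{reltype}.

\section{Preliminaries}\label{prelims}

Throughout, $k$ is an infinite field and $S$ is a standard graded polynomial ring over $k$ with homogeneous maximal ideal $\m$. We let $\psi$ be an $n\times n$ alternating matrix with homogeneous entries in $S$, where $n\ge3$ is odd. We write $[\ell_1\ldots\ell_n]=\T\cdot\psi$ and $\PP=\Proj A$.

\subsection{Rees Algebras of Ideals}

An ideal $I$ satisfies $G_s$ if $\mu(I_\p)\le\hgt\p$ for all $\p\in V(I)$ with $\hgt\p<s$. A perfect Gorenstein ideal of grade three in a Cohen--Macaulay ring is of linear type if it satisfies $G_s$ for all $s$; see \cite{HSV,Huneke} and \cite[Section 3]{KPU}. Suppose that such an ideal $I$ lies in a graded Cohen--Macaulay quotient $R$ of $S$ and satisfies $G_d$, where $d=\dim R$. Then
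\begin{equation}\label{sat}
\J=\LL:\m^\infty\qquad\text{and}\qquad\J:\tf=\J,
\end{equation}
the second equality because $I$ has positive grade.

If $\psi=\sum_ax_a\psi_a$ is linear, its \emph{Jacobian dual} is the matrix $B$ with rows $\T\psi_a$. Its $j$th column lists the coefficients of $\ell_j$, and $B\,\T^t=0$. Morey's theorem \cite[4.3]{Morey} states the following. If $\dim S=r$, $n=r+1$, and a linear $\psi$ presents a grade three ideal satisfying $G_r$, then its Rees algebra is defined by $(\ell_1,\ldots,\ell_n,g)$. Here $I_r(B)=\tf g$ and $\deg g=r-1$.

\subsection{Complexes for Symmetric Powers}

Let $K$ be the Koszul complex on $\ell_1,\ldots,\ell_n$ over $S[\T]$, with basis elements $e_j$ of $T$-degree one. The element $\sum T_je_j$ is a cycle. Let $\Kb$ be the quotient of $K$ by the ideal it generates, and $\Kb^q$ the strand of $T$-degree $q$. On $\PP$ consider the bundle of rank $n-1$
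\[
\E=\coker\big(\OO(-2)\xrightarrow{\T^t}\OO(-1)^n\big),\qquad \E^*=\Omega(2),\qquad\det\E=\OO(2-n).
\]
The following complexes are those of \cite{KU}. We include a construction.

\begin{lemma}\label{D}
For each $q\ge1$ there are a complex $\D^q$ of finite free $S$-modules and a chain map $\Kb^q\to\D^q$ with the following properties.
\begin{enumerate}[(a)]
\item The map is bijective in positions $a\le\min\{q,n-1\}$. In the other positions $\D^q$ is zero, except that $\D^q_{q+1}\cong S$ if $q\le n-2$ is odd.
\item If $\psi$ is linear, the exceptional module is generated in degree $(n+q)/2$, and each other $\D^q_a$ is generated in degree $a$.
\item Let $O$ be a Cohen--Macaulay local $S$-algebra such that $\psi$ has corank at most $\hgt\p+1$ at every prime $\p$ of $O$. Then $\D^q\otimes O$ is acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\ell_j$ define a map $\E\otimes_kS\to\OO$ on $\PP_S$. Twist its Koszul complex by $q$. The terms come from $\bigwedge^a\E(q)=\Omega^{n-1-a}(n-2a+q)$, whose cohomology is given by Bott's formula in every characteristic. For $a\le\min\{q,n-1\}$ the global sections give $\Kb^q_a$. The only other nonzero group is a one-dimensional $H^{n-1-a}$, which occurs for $2a=n+q$.

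Split the \v Cech complexes of these bundles over $k$, as in \cite[Chapter 5]{Weyman}. This represents the hypercohomology by a complex $\D^q$ with $H^j(\bigwedge^a\E(q))\otimes S$ in position $a-j$. It contains the complex of global sections and commutes with base change. This proves (a) and (b).

In (c), the zero locus in $\PP_O$ has codimension at least $n-1$. The Koszul complex is then a resolution, so it has no hypercohomology in negative degrees.
\end{proof}

\subsection{Schur Complexes}

Write $\Sch_\rho$ for the Schur functor with highest weight $\rho$. We use two vanishing statements, valid in every characteristic \cite{Jantzen}.
\begin{enumerate}
\item[(K1)] (Kempf) On the flag bundle of $\mathcal F$, the line bundle with weakly decreasing weight $\rho$ has direct image $\Sch_\rho\mathcal F^*$ and no higher direct images.
\item[(K2)] A line bundle whose degree on the fibers of a $\PP^a$-bundle lies in $[-a,-1]$ has no direct images at all.
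\end{enumerate}

Let $\beta:\mathcal F\to\W$ be a map of vector bundles of ranks $v+c-1$ and $v\ge1$, where $\W$ is trivial and $c\ge0$. Let $\tau$ be the projection from the Grassmann bundle $\GG$ of rank $c$ subbundles $\K\subseteq\mathcal F$, and put $\OO_\GG(1)=\det(\mathcal F/\K)$. For $i\ge1$, the Koszul complex of $\beta|_\K$ gives a complex
\[
L^i(\beta)=\tau_*\big(\textstyle\bigwedge^\bullet(\K\otimes\W^*)\otimes\OO_\GG(i)\big).
\]

\begin{lemma}\label{schur}
\begin{enumerate}[(a)]
\item The terms above have no higher direct images, so $L^i$ commutes with base change. The bundle $L^i_p$ is filtered by bundles $\Sch_\rho\mathcal F^*\otimes(\det\mathcal F)^i$ with $\rho_1\le i$ and $|\rho|=ci-p$. It is zero for $p>c\min\{i,v\}$.
\item Over a local ring, adding an identity block to $\beta$ does not change $L^i(\beta)$ up to quasi-isomorphism. For $v=1$, it is the Koszul complex on the $c$ entries of $\beta$.
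\item Over a local ring and for $0\le s\le c-1$, the module $H^{vc-s}(L^v(\beta)^*)$ is the $s$th Koszul homology on the $v(v+c-1)$ entries of $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the Cauchy filtration \cite{ABW}, $\bigwedge^p(\K\otimes\W^*)$ is filtered by bundles $\Sch_\nu\K$, where $|\nu|=p$, $\nu_1\le v$, and $\nu$ has at most $c$ parts. We have
\[
\Sch_\nu\K\otimes\OO_\GG(i)=\Sch_\rho\K^*\otimes(\det\mathcal F)^i,\qquad\rho=(i-\nu_c,\ldots,i-\nu_1).
\]
If $\nu_1\le i$, apply (K1). Otherwise $1-v\le\rho_c\le-1$. Then pass to the flag bundle of $\K$ and apply (K2) to the $\PP^{v-1}$-bundle that forgets $\K$.

(b) The $c$ equations that belong to an identity block of size one form a regular sequence. They define the Grassmann bundle of the complementary summand. For $v=1$ the map $\tau$ is an isomorphism.

(c) We have $L^v_{vc-s}\cong\tau_*\bigwedge^s(\K^*\otimes\W)$, and the differential is multiplication by $\beta$. Restriction to $\K$ gives a chain map $\bigwedge^s(\mathcal F^*\otimes\W)\to L^v_{vc-s}$. A partition of $s\le c$ has at most $c$ parts, so this map is bijective for $s\le c$ by the Cauchy filtration and (K1). Now dualize.
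\end{proof}

The next fact is known; compare \cite{RV}.

\begin{lemma}\label{reg}
For a partition $\rho$, the bundle $\Sch_\rho(\Omega(1))$ on $\PP$ is $\rho_1$-regular.
\end{lemma}

\begin{proof}
Its twist by $s$ is the direct image of the line bundle of weight $(s,\rho)$ on the flag variety. By (K1) and (K2) it has no higher cohomology for $s\ge\rho_1-1$. Its restriction to a hyperplane is filtered by bundles $\Sch_\nu(\Omega(1))$ with $\nu\subseteq\rho$. By induction on $n$, the group $H^p$ of the $s$th twist embeds in that of the next twist when $p\ge2$ and $s\ge\rho_1-p$. Hence it vanishes.
\end{proof}

\section{Ideals of Cohen--Macaulay Rings}\label{cm}

\begin{setting}\label{setcm}
Let $S=k[x_1,\ldots,x_r]$ and let $R$ be a graded Cohen--Macaulay quotient of dimension $d\ge3$ and codimension $e=r-d$. Let $\varphi$ be the image of $\psi$ over $R$, and put $\Sa=R[\T]/(\ell_1,\ldots,\ell_n)$. Write $\Sa^q$ for the part of $T$-degree $q$.
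\end{setting}

\begin{notation}
Take new variables $x_1',\ldots,x_r'$, and let a prime denote the substitution $x\mapsto x'$. Let
\[
H=H^r_{\m'}(S')=(x_1'\cdots x_r')^{-1}k[x_1'^{-1},\ldots,x_r'^{-1}],
\]
and let $\Res$ take the coefficient of $(x_1'\cdots x_r')^{-1}$. If $F$ is the minimal free $S'$-resolution of $R'$, the only homology of $F\otimes H$ is
\[
E=\ker(F_e\otimes H\to F_{e-1}\otimes H)\cong H^d_\m(R).
\]
The Koszul complex $C$ on $x'-x$ over $R[x']$ resolves $R$. Choose an $S'$-linear chain map $\alpha:F\to C$ lifting $R'\cong R$.

Write $\psi'-\psi=\sum_a(x_a'-x_a)\psi_a$ with each $\psi_a$ alternating. Let $b$ be the matrix with rows $\T\psi_a$, and $b_\sigma$ the exterior product of its columns indexed by $\sigma$. Let $Z$ be the module of cycles in position $d$ of $\Kb'\otimes_{S'}E$. For $\zeta=\sum_\sigma e_\sigma\zeta_\sigma\in Z$, with $\zeta_\sigma\in E\otimes_kA$, put
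\[
\Phi(\zeta)=\Res\sum_\sigma b_\sigma\wedge\alpha(\zeta_\sigma)\in R[\T].
\]
This is well defined because $b\,\T^t=0$.
\end{notation}

If $R=S/(f_1,\ldots,f_e)$ is a complete intersection, then $E$ is the annihilator of the $f_i'$ in $H$. One can take
\[
\Phi(\zeta)=\Res\sum_\sigma\zeta_\sigma\det[\,b_\sigma\,|\,\partial f_1\,|\cdots|\,\partial f_e\,],
\]
where the $\partial f_i$ are columns of divided differences.

\begin{theorem}\label{morley}
In Setting~\ref{setcm}, assume that $\varphi$ has corank at most $\hgt\p+1$ at every prime with $\dim R/\p\ge2$. Then the image of $\Phi(Z)$ in $\Sa$ lies in $H^0_\m(\Sa)$. The two agree in every $T$-degree $q$, except possibly when $q=d-1$ is odd.

In particular, if $\varphi$ presents a perfect Gorenstein ideal of grade $3$ satisfying $G_d$, then
\[
\J=\big(\LL+(\Phi(Z))\big):\tf,
\]
and the colon is superfluous when $d$ is odd.
\end{theorem}

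\begin{proof}
Let $G$ be a complex of free $S'$-modules in nonnegative positions. Its zeroth local hypercohomology is $H_r(G\otimes H)$, so there is a natural edge map
\[
H_r(G\otimes H)\longrightarrow H^0_{\m'}(H_0(G)).
\]
This map is bijective if $G$ is acyclic. It is surjective if $\dim H_s(G)\le1$ for all $s\ge1$, because the obstructions lie in $H^{s+1}_{\m'}(H_s(G))$.

The case $q=0$ is clear, so fix $q\ge1$. Over $\Sa[x']$ we have $(x'-x)\cdot b=[\ell_1'\ldots\ell_n']$. Sending $e_j$ to the $j$th column of $b$ and multiplying by $\alpha$ therefore gives a chain map
\[
\eta:\Kb'^{\,q}\otimes F\longrightarrow C\otimes_R\Sa^q,
\]
which is bijective on $H_0$. The target is an acyclic complex of free $S'$-modules. The group $H_r(C\otimes_R\Sa^q\otimes_{S'}H)$ consists of the finite sums
\[
\sum_\gamma x^\gamma s\cdot x'^{-\gamma}(x_1'\cdots x_r')^{-1},\qquad s\in H^0_\m(\Sa^q).
\]
Thus $\Res$ maps it isomorphically onto $H^0_\m(\Sa^q)$. Since $\Phi=\Res\circ\,\eta$, the first assertion follows.

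By naturality, it remains to show that the edge map of $\Kb'^{\,q}\otimes F$ sends the cycles in $Z$ onto $H^0_\m(\Sa^q)$. The complex $G=\D'^{\,q}\otimes F$ has the homology of $\D^q\otimes R$. In positive positions this has dimension at most one, by Lemma~\ref{D}(c). So $H_r(G\otimes H)=H_d(\D'^{\,q}\otimes E)$ maps onto $H^0_\m(\Sa^q)$. Outside the exceptional case, either $\D^q_d=0$, or $\D^q$ and $\Kb^q$ agree in all positions $\le d$. Hence every class is represented by an element of $Z$.

The last assertion follows from \eqref{sat}.
\end{proof}

The following consequence is contained in \cite{KPU} under the stronger hypothesis $G_r$.

\begin{corollary}\label{poly}
In Theorem~\ref{morley}, let $R=S$ and let $\psi$ be linear. Unless $q=r-1$ is odd, $H^0_\m(\Sa^q)=I_r(B)_q$. In particular, this module is concentrated in $x$-degree zero.
\end{corollary}

\begin{proof}
Here $b=B$ has entries in $A$, so $\Phi(Z)$ lies in the $A$-ideal $I_r(B)$. The other inclusion is Cramer's rule.
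\end{proof}

\section{Ideals of Hypersurface Rings}\label{hyp}

\begin{setting}\label{sethyp}
Let $S=k[x_0,\ldots,x_d]$, let $f$ be a form of degree $m\ge2$, and put $R=S/(f)$. Let $I$ be a perfect Gorenstein $R$-ideal of grade $3$ that satisfies $G_d$, with $n=\mu(I)>d$ and a linear alternating presentation matrix $\varphi$. Let $\psi$ be the linear lift of $\varphi$, and let $\varepsilon$ be the odd member of $\{d-1,d\}$.
\end{setting}

The case $m=1$ is settled in \cite{KPU}. Heights of Pfaffian and Fitting ideals do not drop on lifting to $S$. So, as in \cite{W2}, the matrix $\psi$ presents a grade three Gorenstein $S$-ideal $J$ satisfying $G_d$.

\begin{notation}
From now on $\Sa=S[\T]/(\ell_1,\ldots,\ell_n)$ is the symmetric algebra of $J$, and $\Sb=\Sa/H^0_\m(\Sa)$. Let $\M$ be the ring of sections of $\Sa$ over the punctured spectrum of $S$, so that $\M/\Sb=H^1_\m(\Sa)$. These rings are bigraded by $x$-degree and $T$-degree. A single subscript refers to the $x$-degree, and $\Ab=\Sb_0$.
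\end{notation}

If $u_0,\ldots,u_d\in\M$ satisfy $x_au_b=x_bu_a$, then the fractions $u_a/x_a$ glue to an element of $\M$. By Cramer's rule, $x_a\Delta_\sigma(x_b)=x_b\Delta_\sigma(x_a)$ in $\Sa$. Hence there are elements $u_\sigma\in\M_{-1,d}$ with
\[
v\,u_\sigma=\Delta_\sigma(v)\qquad\text{for all }v\in S_1.
\]
Let $U\subseteq\M_{-1}$ be the $A$-module that they generate.

\begin{lemma}\label{sections}
\begin{enumerate}[(a)]
\item For $q\ne\varepsilon$ we have $H^0_\m(\Sa^q)=I_{d+1}(B)_q$.
\item If $q\ne\varepsilon$ or $d$ is odd, then $\M_{p,q}=\Sb_{p,q}$ for $p\ge0$, and $\M_{-1,q}=U_q$.
\item The form $f$ is regular on $\M$, and $\J$ is the preimage of $f\M\cap\Sb$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $J$ satisfies $G_d$, Corollary~\ref{poly} applies to $\psi$ over $S$. This gives (a).

(b) After a change of coordinates, $x_0$ is regular on $\Sb$ and hence on $\M$. Corollary~\ref{poly} also applies over $S/(x_0)$, because heights drop by only one. The Jacobian dual there is the matrix $B^\flat$ obtained by deleting the row of $x_0$. The image of $I_d(B^\flat)$ in $\Ab$ is $x_0U$.

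The module $H^1_\m(\Sa^q)$ vanishes in large degrees, so we may use descending induction on $p\ge-1$. Let $u\in\M_{p,q}$. By induction $x_0u\in\Sb$, and its class in $\Sb/x_0\Sb$ is $\m$-torsion. The kernel of $\Sa/x_0\Sa\to\Sb/x_0\Sb$ is $\m$-torsion as well. So this class lifts to $H^0_\m(\Sa^q/x_0\Sa^q)=I_d(B^\flat)_q$. Thus $x_0u\in x_0\Sb+x_0U$, and (b) follows by comparing degrees.

(c) Let $\p\neq\m$ be a homogeneous prime containing $f$. Then $\mu(J_\p)=\mu(I_\p)\le d-1$. As $J$ satisfies $G_d$, the ideal $J_\p$ is of linear type. So $\p$ is not associated to the $S$-module $\Sa$, and $f$ is regular on $\M$. The last assertion is now a restatement of \eqref{sat}.
\end{proof}

\begin{proposition}\label{lambda}
Each $\lambda\in\N^{(i)}$ determines an element $u_\lambda\in\M_{-i}$ with $hu_\lambda=\lambda(h)$ for all $h\in S_i$. For $q\ne\varepsilon$, this gives an isomorphism
\[
\N^{(i)}_q/\Hom_k(S_i,I_{d+1}(B)_q)\cong\M_{-i,q}.
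\]
\end{proposition}

\begin{proof}
By \eqref{prol}, each $h\in S_{i-1}$ determines $u_h\in U$ with $vu_h=\lambda(hv)$ for all $v\in S_1$. For $h\in S_{i-2}$ we have $x_au_{hx_b}=x_bu_{hx_a}$, so these elements glue to an element of $\M_{-2}$. Continuing in this way gives $u_\lambda$. The kernel of $\lambda\mapsto u_\lambda$ is as stated, by Lemma~\ref{sections}(a).

Conversely, let $u\in\M_{-i,q}$. By Lemma~\ref{sections}(b), the map $h\mapsto hu$ lifts to a linear map $\lambda:S_i\to A_q$, and $S_{i-1}u\subseteq U$. So for $h\in S_{i-1}$, the map $v\mapsto\lambda(hv)$ agrees with an element of $\N$ modulo $I_{d+1}(B)$. The adjugate formula shows that $\Hom_k(S_1,I_{d+1}(B))\subseteq\N$. Hence $\lambda\in\N^{(i)}$.
\end{proof}

We can now prove Theorem~\ref{intro1}.

\begin{theorem}\label{main1}
In Setting~\ref{sethyp}, the ideals $\J$ and
\[
\mathcal P=\LL+I_{d+1}(B)+\sum_{i=1}^m(\N^{(i)}*f)
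\]
agree in every $T$-degree $q\ne\varepsilon$. Moreover, $\J=\mathcal P:\tf$.
\end{theorem}

\begin{proof}
The image of $\lambda*f$ in $\Sb$ is $fu_\lambda$, so $\mathcal P\subseteq\J$. Let $q\ne\varepsilon$ and $p\ge0$. By Lemma~\ref{sections}, the kernel of $S[\T]_{p,q}\to\Sb$ lies in $\mathcal P$, and the image of $\J_{p,q}$ is $f\M_{p-m,q}$. For $p\ge m$ this image lies in $f\Sb$. For $p=m-i$ with $i\ge1$, it consists of the images of the forms $\lambda*f$, by Proposition~\ref{lambda}. The last assertion follows from \eqref{sat}.
\end{proof}

\begin{remark}\label{weaver}
Let $n=d+1$ and $I_1(\psi)=\m$. Then $\Delta_\sigma=\pm T_j\Delta$ for a single map $\Delta$, where $j$ is the omitted column. The values of $\Delta$ have no common factor \cite[4.1, 5.1]{W2}. For $i\ge2$ it follows that $\N^{(i)}$ is generated by the map $\Delta^i$ that substitutes $\Delta(x_a)$ for $x_a$. The forms $g_i=\Delta^i*f$ are Weaver's gcd-iterations, and the colon replaces $\tf g_1$ by $g_1$.
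\end{remark}

\section{Iterations}\label{iter}

\begin{algorithm}\label{alg}
For a bihomogeneous $g$ of positive $x$-degree, choose a bihomogeneous column $\partial g$ with $[x_0\ldots x_d]\cdot\partial g=g$. Start with $\Gamma_0=\{f\}$. For $1\le i\le m$ let
\[
\Gamma_i=\{\det[B_\sigma\,|\,\partial g]\mid g\in\Gamma_{i-1},\ |\sigma|=d\}.
\]
Put $\I=\LL+I_{d+1}(B)+(\Gamma_1,\ldots,\Gamma_m)$.
\end{algorithm}

The forms in $\Gamma_i$ have bidegree $(m-i,di)$. In $\M$ we have $\det[B_\sigma\,|\,\partial g]=u_\sigma g$, whatever the choice of $\partial g$. Since $S_1U\subseteq\Ab$, the image of $\I$ in $x$-degree $m-i$ is $fU^i$. So Lemma~\ref{sections} shows that $\I\subseteq\J$. For $q\ne\varepsilon$ it also gives
\begin{equation}\label{diff}
(\J/\I)_{m-i,q}\cong(\M_{-i}/U^i)_q\quad(1\le i\le m),\qquad(\J/\I)_{p,q}=0\quad(p\ge m).
\end{equation}

\begin{setting}\label{setit}
In Setting~\ref{sethyp}, assume that $\hgt I_{n-d}(\psi)=d+1$, that is, $J$ satisfies $G_{d+1}$. Put $c=n-d-1$.
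\end{setting}

In this section we may extend the field, so we take $k$ algebraically closed. The ring $\Sb=\rr(J)$ is a domain, and $\dim\Ab=d+1$ by \cite[4.2]{KPU}. The matrix $B$ induces a map $\beta:\E\to S_1\otimes\OO_\PP$ between bundles of ranks $d+c$ and $d+1$. Let $Y_j$ be the locus where $\beta$ has corank at least $j$. Then $(H_m)$ says that for $2\le j\le m$, every point of $Y_j$ has codimension at least $jc+2$ in $\PP$.

By Lemma~\ref{sections}(a), the variety $Y=\Proj\Ab$ is defined by the maximal minors of $\beta$. It has the expected codimension $c$, so it is Cohen--Macaulay. The blowup of $\Proj S$ along $J$ is a variety of dimension $d$. It maps onto $Y$, with fibers $\PP^{j-1}$ over $Y_j\setminus Y_{j+1}$. Therefore this map is birational, and
\begin{equation}\label{Y2}
\operatorname{codim}_YY_2\ge2,\qquad\operatorname{codim}_\PP Y_2\ge c+2.
\end{equation}
Write $L^i=L^i(\beta)$. Let $\mathscr M_i$ and $\mathscr U_i$ be the sheaves on $Y$ associated to $\M_{-i}$ and $U^i$.

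\begin{lemma}\label{theta}
The sheaf $\mathscr M_i$ has depth at least two at every point of $Y_2$. There is a map $\theta_i:H_0(L^i)\to\mathscr M_i$ with image $\mathscr U_i$. Off $Y_2$, the complex $L^i$ is acyclic and $\theta_i$ is bijective.
\end{lemma}

\begin{proof}
In large $T$-degrees, $\M_{-i}$ consists of the fractions $u$ of $x$-degree $-i$ with $S_iu\subseteq\Ab$. By birationality, $\mathscr M_i$ is thus isomorphic to a finite intersection of invertible fractional ideals on $Y$. As $Y$ is Cohen--Macaulay, the first claim follows from \eqref{Y2}.

On $Y\setminus Y_2$, the elements of $S_1U$ generate $I_d(B)\OO_Y=\OO_Y$. So $\mathscr M_i=\mathscr U_i$ there. Moreover, $\mathscr U_1$ is there the line bundle $\bigwedge^d(\E/\ker\beta)$, with $u_\sigma$ corresponding to $e_\sigma$. By Lemma~\ref{schur}(b), off $Y_2$ the complex $L^i$ resolves the $i$th power of this line bundle. The resulting isomorphism extends over $Y_2$ to a map $\theta_i$, by the first claim. Finally, $L^i_0$ is generated by the products of $i$ Pl\"ucker coordinates $e_\sigma$. Hence $\theta_i$ has image $\mathscr U_i$.
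\end{proof}

\begin{theorem}\label{main2}
In Setting~\ref{setit}, the following are equivalent.
\begin{enumerate}[(a)]
\item $\J=\I:\tf^\infty$.
\item $\J$ and $\I$ agree in all $T$-degrees $\ge md$.
\item The condition $(H_m)$ holds.
\end{enumerate}
These conditions imply that $\rt(I)\le md$.
\end{theorem}

\begin{proof}
By \eqref{sat}, (b) implies (a). It also implies the bound on $\rt(I)$, because $\I$ is generated in $T$-degrees at most $md$. By \eqref{diff}, (a) holds if and only if $\theta_1,\ldots,\theta_m$ are surjective.

We first make a local observation.
\begin{itemize}
\item[$(*)$] Let $\p\in\PP$. Suppose that every generization of $\p$ of corank $v\ge2$ has codimension at least $c\min\{i,v\}+2$. Then $L^i$ is acyclic and $\theta_i$ is bijective at $\p$.
\end{itemize}
Indeed, at a point of corank $v$ the complex $L^i$ is quasi-isomorphic to a free complex of length at most $c\min\{i,v\}$, by Lemma~\ref{schur}. The acyclicity lemma shows that $L^i_\p$ is acyclic. Its zeroth homology then has depth at least two along $Y_2$. So $(*)$ follows from Lemma~\ref{theta}.

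(c) $\Rightarrow$ (b). By $(H_m)$ and \eqref{Y2}, the observation $(*)$ applies at every point for $1\le i\le m$. So $L^i$ resolves $\mathscr M_i$. By Lemma~\ref{schur}(a), the bundle $L^i_p$ is filtered by bundles
\[
\Sch_\rho(\Omega(2))\otimes\OO(i(2-n))=\Sch_\rho(\Omega(1))\otimes\OO(i-di-p),\qquad\rho_1\le i.
\]
It is therefore $(di+p)$-regular, by Lemma~\ref{reg}. It follows that $H^0(L^i_0(q))$ maps onto $H^0(\mathscr M_i(q))$ for $q\ge di$, and that
\[
H^0(L_0^i(q))=A_{q-di}\cdot H^0(L^i_0(di)).
\]

The Grassmann bundle $\GG$ is the variety of flags of dimensions $(1,c+1)$ in $k^n$. The bundle $\OO_\GG(1)\otimes\OO_\PP(d)$ is the pullback of the Pl\"ucker bundle of $G(c+1,n)$. Since Grassmannians are projectively normal, $H^0(L_0^i(di))$ is spanned by products of the $e_\sigma$. As $\M_{-i}$ is a torsion-free $\Ab$-module, it embeds in the module of sections of $\mathscr M_i$. We conclude that
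\begin{equation}\label{high}
(U^i)_q=\M_{-i,q}=H^0(\mathscr M_i(q))\qquad\text{for }q\ge di.
\end{equation}
Now (b) follows from \eqref{diff}.

(a) $\Rightarrow$ (c). Suppose that $(H_m)$ fails. Let $j\in[2,m]$ be least such that $Y_j$ has a component of codimension $h\le jc+1$. Let $(O,\p)$ be the local ring of $\PP$ at its generic point. By the choice of $j$ and \eqref{Y2}, we have $h\ge(j-1)c+2$. So $s=jc-h+1$ satisfies $0\le s\le c-1$.

By $(*)$, the complex $L^j$ is acyclic and $\theta_j$ is bijective on the punctured spectrum of $O$. Since $\mathscr M_j$ has depth at least two at $\p$, we obtain
\[
(\coker\theta_j)_\p\cong H^1_\p(H_0(L^j_\p))\cong\mathbb H^1_\p(L^j_\p).
\]
By local duality, this is the Matlis dual of $H^{h-1}((L^j_\p)^*)$, and $h-1=jc-s$. We show that this module is nonzero.

By Lemma~\ref{schur}(b), we may replace $\beta$ by a $v\times(v+c-1)$ matrix with entries in $\p$, where $v\ge j$. Add distinct new variables $\underline z$ to the entries of its last $v-j$ rows, and call the result $\tilde\beta$. The local ring $O'=O[\underline z]_{\p O[\underline z]}$ has dimension $h$. Over $O'$, the matrix $\tilde\beta$ is equivalent to the direct sum of an identity block and a $j\times(j+c-1)$ matrix with entries in $\p O'$. By Lemma~\ref{schur}(c), the module $H^{jc-s}(L^j(\tilde\beta)^*)\otimes O'$ is the $s$th Koszul homology on these $j(j+c-1)$ entries. They generate a proper ideal of grade at most $h$, and
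\[
j(j+c-1)-h\ge jc+2-h>s.
\]
So this homology is nonzero. Therefore $H^{jc-s}(L^j(\tilde\beta)^*)$ is also nonzero at the larger prime $(\p,\underline z)$. Set the new variables to zero one at a time. Nakayama's lemma gives $H^{jc-s}(L^j(\beta)^*)\ne0$. Thus $\theta_j$ is not surjective, and (a) fails.
\end{proof}

\begin{remark}\label{general}
For $n=d+1$, the condition $(H_m)$ follows from \eqref{Y2}. For any $n$ and fixed $f$, a general $\psi$ satisfies both Setting~\ref{setit} and $(H_m)$. Indeed, alternating matrices of odd corank $a\ge3$ form a set of codimension $\binom a2\ge a$, which gives Setting~\ref{setit} by a dimension count. Next, as $\psi$ varies, the fiber of $\beta$ at a given point runs over all linear maps. So for general $\psi$, the locus $Y_j$ is empty or has codimension $j(j+c-1)\ge jc+2$.
\end{remark}

\subsection{Ideals with $d+2$ Generators}

Together with Theorem~\ref{main2} and Remark~\ref{general}, the next result completes the proof of Theorem~\ref{intro2}.

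\begin{theorem}\label{main3}
In Setting~\ref{setit}, let $n=d+2$ and $g=\gcd I_{d+1}(B)$. Then $\J=\I+(g)$ if and only if $(H_m)$ holds. In this case $\J$ is minimally generated by $\ell_1,\ldots,\ell_n,f,g$ and, for each $1\le i\le m$, by
\[
h_i=\sum_{a=0}^i\frac{(-1)^{i-a}}{a+1}\binom{d+1}{i-a}\binom{a+d+1}{a}\binom{a+d}{a}
\]
of the forms in $\Gamma_i$. In particular, $\rt(I)=md$.
\end{theorem}

\begin{proof}
Since $\tf g\subseteq\I$, the equality $\J=\I+(g)$ implies $(H_m)$ by Theorem~\ref{main2}.

Conversely, assume $(H_m)$. Morey's theorem for $J$ gives $\Sb=\Sa/(g)$. Since $d$ is odd, Lemma~\ref{sections}(b) holds in all degrees. So it suffices to show that $\M_{-i}=U^i$ for $1\le i\le m$. By \eqref{high}, we only need that $H^0(\mathscr M_i(q))=0$ for $q<di$.

Here $c=1$, so
\[
L^i_p(di)=\textstyle\bigwedge^pS_1^*\otimes\Sym^{i-p}(\Omega(2)),\qquad\mathscr M_i(di)=\Sym^i\mathcal C,
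\]
where $\mathcal C=\coker\beta^*$. Let $y$ be a closed point of $Y\setminus Y_2$. The kernel of $B(y)$ is a plane in $k^n$ containing $y$, and all the alternating forms $\psi_a$ vanish on it. Let $\Lambda\subseteq\PP$ be the corresponding line. Then $\beta$ kills the subbundle $T_\Lambda(-2)\cong\OO_\Lambda$ of $\E|_\Lambda$. This gives a surjection $\mathcal C|_\Lambda\to\OO_\Lambda$, which is bijective on the fiber at $y$. For $q<di$, a section of $\mathscr M_i(q)$ maps to zero in $\OO_\Lambda(q-di)$, so it vanishes at $y$. As $y$ is arbitrary and $\mathscr M_i$ is torsion-free, the section is zero.

The bundles $\Sym^a(\Omega(2))$ have no higher cohomology by (K1). Their spaces of sections are the modules $\Sch_{(a,a)}k^n$, of dimension $\frac1{a+1}\binom{a+d+1}a\binom{a+d}a$. The resolution $L^i$ now gives $\dim(U^i)_{di}=h_i$. Choose $h_i$ forms in $\Gamma_i$ whose images are a basis of $f(U^i)_{di}$. They are linearly independent modulo $(\ell_1,\ldots,\ell_n,g)$. The bidegrees $(m-i,di)$ for $0\le i\le m$ are pairwise incomparable. Since $m\ge2$, minimality follows.
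\end{proof}

\begin{example}
Let $d=3$ and $m=2$. For general $\varphi$ of size $5$, the equations beyond $\LL$ are $g$, six forms of bidegree $(1,3)$, and sixteen of bidegree $(0,6)$.

On the other hand, take $f=x_0^2$ and
\[
J=(x_1x_2,\ x_1^2-x_0x_3,\ x_2^2-x_1x_3,\ x_2x_3,\ x_3^2).
\]
This ideal defines a local complete intersection of length $5$. The ring $S/(J,x_0)$ is Gorenstein with Hilbert function $1,3,1$. So $J$ is Gorenstein and linearly presented, and $I=JR$ satisfies Setting~\ref{setit}. The five quadrics contract the plane $x_3=0$ onto a conic, which therefore lies in $Y_2$. Thus $\hgt I_3(B)\le3$, and $\J\ne\I:\tf^\infty$.
\end{example}

\subsection{Depth and Cohen--Macaulayness}

Weaver's Rees algebras are almost Cohen--Macaulay, that is, they have depth at least $d$. This fails for every larger $n$.

\begin{proposition}
In Setting~\ref{sethyp}, let $n\ge d+2$. Then $\depth\rr(I)\le1$ if $d$ is odd, and $\depth\rr(I)\le2$ if $d$ is even.
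\end{proposition}

\begin{proof}
The complexes $\D^q\otimes R$ are acyclic on the punctured spectrum. Hence for $j\ge1$, the part of $H^j_\m(\rr(I))$ in $T$-degree $q$ is $H_{d-j}(\D^q\otimes H^d_\m(R))$. Also $H^0_\m(\rr(I))=0$.

Choose $e\in\{1,2\}$ with $e\equiv d\pmod2$. Put $q_0=d-e-1$ and $p=(n+q_0)/2+a(R)$, where $a(R)$ is the top degree of $H^d_\m(R)$. Then $p\ge d+a(R)$. By Lemma~\ref{D}, among all $q$ and all positions below $d$, only the last term of $\D^{q_0}\otimes H^d_\m(R)$ is nonzero in $x$-degree $p$. So in $x$-degree $p$, the only nonzero local cohomology module of $\rr(I)$ is $H^e_\m$, and it is concentrated in a single $T$-degree. It is therefore $\tf$-torsion, and $H^e_{\m+\tf}(\rr(I))\ne0$.
\end{proof}

\section{The Relation Type}\label{reltype}

We now show that the syzygies of an arbitrary set of quadrics can be recovered from $\N^{(2)}$.

\begin{theorem}\label{wild}
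Let $Q_1,\ldots,Q_l$ be quadrics in $k[y_1,\ldots,y_s]$, with $s\ge2$ even, and put $d=2s+3$. Let $D>d$, and suppose that the syzygies of the $Q_j$ are not generated by those whose entries have degree less than $D$. Then there are a quadric $f$ and an ideal $I$ as in Setting~\ref{setit} with $n\le d^2+l$ and $\rt(I)>D$.
\end{theorem}

\begin{proof}
\emph{Step 1: the matrix.} Name the $T$-variables $t_0,\ldots,t_s,z_1,\ldots,z_N$. Let $\gamma$ be the $(s+1)\times N$ matrix of linear forms in $S$ for which the entries of $[t_0\ldots t_s]\cdot\gamma$ are the following:
\begin{enumerate}[(1)]
\item $t_0x_{i+1}-t_ix_1$ for $1\le i\le s$;
\item $t_ix_p$ for $0\le i\le s$ and $s+2\le p\le d$;
\item $\sum c_{ii'}t_ix_{i'+1}$ for each of the quadrics $Q_j=\sum c_{ii'}y_iy_{i'}$;
\item $d-1$ or $d$ zeros, so that $N$ is even.
\end{enumerate}
Then $n=s+1+N$ is odd and at most $d^2+l$. Let $\Pi$ be the set of $d-1$ columns of $\gamma$ whose entry in this list involves $t_0$. Put
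\[
\psi=\begin{bmatrix}0&\gamma\\-\gamma^t&\chi\end{bmatrix},
\]
where $\chi=\sum x_a\chi_a$ is a general alternating matrix of linear forms. The $\ell_j$ are the entries of $-\underline z\gamma^t$ and of $\underline t\gamma+\underline z\chi$. We index the latter by the columns of $\gamma$.

For general $\chi$, the matrix $\chi_0$ is invertible, and the linear forms
\begin{equation}\label{span}
(\underline z\chi_0)_j\quad(j\notin\Pi),\qquad(\underline z\chi_1)_j\quad(j\text{ of type (4)})
\end{equation}
span the same space as $z_1,\ldots,z_N$. Indeed, both conditions are open. They hold when $\chi_0$ is the matrix of a perfect matching that pairs $\Pi$ with itself, and $\chi_1$ matches $\Pi$ with columns of type (4).

\emph{Step 2: the hypotheses.} Let $x\in\PP^d$. Suppose that $\gamma(x)$ has rank $s+1-\kappa$, and that the restriction of $\chi(x)$ to $\ker\gamma(x)$ has corank $\rho$. Then $\psi(x)$ has corank $\kappa+\rho$. Since $\chi$ is general, a given value of $\rho$ imposes $\binom\rho2$ conditions on $x$. If $\kappa\ge1$, then $x_{s+2}=\cdots=x_d=0$, because of the columns of type (2). So for $\kappa\ge1$ the points with invariants $(\kappa,\rho)$ form a set that is empty or has codimension at least
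\[
s+2+\tbinom\rho2\ge\kappa+\rho.
\]
For $\kappa=0$ and $\rho\ge3$ we have $\binom\rho2\ge\rho$. Thus for every $a\ge3$, the locus where $\psi$ has corank at least $a$ is empty or has codimension at least $a$. By \cite{BE}, the matrix $\psi$ presents a grade three Gorenstein ideal $J$, and $J$ satisfies $G_{d+1}$. For a general quadric $f$, the ideal $I=JR$ is as in Setting~\ref{setit}.

\emph{Step 3: local form.} Set $t_0=1$ and $t_i=y_i$, and let $(O,\n)$ be the local ring of $k[\underline y,\underline z]$ at the origin. The forms $\ell_\pi$ with $\pi\in\Pi$, together with $x_0$ and $x_1$, are a basis of $S_1\otimes O$. The other $\ell_j$ vanish at the origin. Write each of them as
\[
\ell_j=a_jx_0+b_jx_1+\sum_{\pi\in\Pi}e_{j\pi}\ell_\pi .
\]
Then $e_{j\pi}\in\n$, and $e_{j\pi}\in(\underline z)$ for $j$ of type (4).

Let $w_j$ be the coefficient of $x_0$ in $\ell_j$. It is zero for the entries of $-\underline z\gamma^t$, and equals $(\underline z\chi_0)_j$ otherwise. The latter forms, together with the $y_i$, are a system of coordinates. Comparing coefficients gives three facts.
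\begin{enumerate}[(i)]
\item $a_j=w_j-\sum_\pi e_{j\pi}w_\pi$.
\item Modulo $(\underline z)$, the elements $b_j$ of type (3) are the quadrics $Q_j$, and the other $b_j$ vanish.
\item For $j$ of type (4), we have $b_j\equiv(\underline z\chi_1)_j$ modulo $\n\cdot(\underline z)$.
\end{enumerate}
By \eqref{span} and Nakayama's lemma, the $a_j$ and the $b_j$ of type (4) generate the ideal $(\underline z)O$.

Let $\nu_j$ be the functional that kills the $\ell_\pi$ and sends $(x_0,x_1)$ to $(-b_j,a_j)$. The localization $\N_O$ is generated by the $\nu_j$ together with functionals that kill $x_0$ and $x_1$. Let $\lambda\in\N^{(2)}_O$. Expand $v\mapsto\lambda(x_1v)$ and $v\mapsto\lambda(x_0v)$ in these generators, and compare the two values of $\lambda(x_0x_1)$. We find $r_j,r'_j\in O$ with
\begin{equation}\label{rel}
\sum r_jb_j+\sum r'_ja_j=0,\qquad\lambda(x_1^2)=\sum r_ja_j .
\end{equation}
Conversely, every relation as in \eqref{rel} comes from some $\lambda\in\N^{(2)}_O$, which we may take to be zero on the multiples of the $\ell_\pi$.

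\emph{Step 4: the syzygies.} Define
\[
\Theta(\lambda)=\Big(\frac{\partial\lambda(x_1^2)}{\partial w_j}\Big|_{\underline z=0}\Big)_{j\text{ of type (3)}}.
\]
This map is $O$-linear, since $\lambda(x_1^2)\in(\underline z)$. By (i) and \eqref{rel}, the vector $\Theta(\lambda)$ is the reduction modulo $(\underline z)$ of the $r_j$ of type (3). By (ii), it is a syzygy of the quadrics.

Every syzygy $(r_j)$ of the quadrics arises in this way. Indeed, $\sum r_jb_j$ lies in $(\underline z)$. So it can be completed to a relation \eqref{rel} using only the $a_j$ and the $b_j$ of type (4). Hence $\Theta$ maps $\N^{(2)}_O$ onto the syzygy module of the quadrics, localized at the origin.

Put $q=\max\{\rt(I),d+1\}$. The $A$-ideal $\J\cap A$ is generated in degrees at most $q$. By Lemma~\ref{sections} and Proposition~\ref{lambda}, in all degrees greater than $d$ we have
\[
(\J\cap A)/I_{d+1}(B)\cong\M_{-2}\cong\N^{(2)}/\Hom_k(S_2,I_{d+1}(B)).
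\]
It follows that $\N^{(2)}_q$ generates $\N^{(2)}_O$. For $\lambda\in\N^{(2)}_q$, the entries of $\Theta(\lambda)$ are polynomials of degree less than $q$. Taking homogeneous components, we see that the syzygies of the quadrics are generated by those with entries of degree less than $q$. So $q>D\ge d+1$, and $\rt(I)=q>D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro3}]
Koh \cite{Koh} constructed an ideal generated by $22r-3$ quadrics and one linear form in $22r-1$ variables that has a minimal first syzygy of degree at least $2^{2^{r-1}}$; see also \cite[1.8]{MP}. Factor out the linear form. Then apply Theorem~\ref{wild} with $s=22r-2$ and $D=2^{2^{r-1}}-2$, which exceeds $d=44r-1$ for $r\ge4$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABW} K. Akin, D. Buchsbaum and J. Weyman, \emph{Schur functors and Schur complexes}, Adv. Math. 44 (1982), 207--278.

\bibitem{BM} J. Boswell and V. Mukundan, \emph{Rees algebras and almost linearly presented ideals}, J. Algebra 460 (2016), 102--127.

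\bibitem{BE} D. Buchsbaum and D. Eisenbud, \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3}, Amer. J. Math. 99 (1977), 447--485.

\bibitem{CPU} Y. Cid-Ruiz, C. Polini and B. Ulrich, \emph{Generalized Jouanolou duality, weakly Gorenstein rings, and applications to blowup algebras}, arXiv:2205.03837.

\bibitem{CHW} D. Cox, J. W. Hoffman and H. Wang, \emph{Syzygies and the Rees algebra}, J. Pure Appl. Algebra 212 (2008), 1787--1796.

\bibitem{HSV} J. Herzog, A. Simis and W. Vasconcelos, \emph{Approximation complexes of blowing-up rings}, J. Algebra 74 (1982), 466--493.

\bibitem{Huneke} C. Huneke, \emph{Linkage and the Koszul homology of ideals}, Amer. J. Math. 104 (1982), 1043--1062.

\bibitem{Jantzen} J. C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem{Johnson} M. Johnson, \emph{Second analytic deviation one ideals and their Rees algebras}, J. Pure Appl. Algebra 119 (1997), 171--183.

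\bibitem{Jou} J.-P. Jouanolou, \emph{Formes d'inertie et r\'esultant: un formulaire}, Adv. Math. 126 (1997), 119--250.

\bibitem{Koh} J. Koh, \emph{Ideals generated by quadrics exhibiting double exponential degrees}, J. Algebra 200 (1998), 225--245.

\bibitem{KPU} A. Kustin, C. Polini and B. Ulrich, \emph{The equations defining blowup algebras of height three Gorenstein ideals}, Algebra Number Theory 11 (2017), 1489--1525.

\bibitem{KU} A. Kustin and B. Ulrich, \emph{A family of complexes associated to an almost alternating map, with applications to residual intersections}, Mem. Amer. Math. Soc. 95 (1992), no. 461.

\bibitem{MP} J. McCullough and I. Peeva, \emph{Counterexamples to the Eisenbud--Goto regularity conjecture}, J. Amer. Math. Soc. 31 (2018), 473--496.

\bibitem{Morey} S. Morey, \emph{Equations of blowups of ideals of codimension two and three}, J. Pure Appl. Algebra 109 (1996), 197--211.

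\bibitem{RV} C. Raicu and K. VandeBogert, \emph{Stable sheaf cohomology on flag varieties}, arXiv:2306.14282.

\bibitem{Mon} \emph{The Rees algebra of a monomial ideal}, preprint, arXiv:2612.15850.

\bibitem{W1} M. Weaver, \emph{On Rees algebras of ideals and modules over hypersurface rings}, arXiv:2112.02148.

\bibitem{W2} M. Weaver, \emph{The equations of Rees algebras of height three Gorenstein ideals in hypersurface rings}, arXiv:2301.06539.

\bibitem{W3} M. Weaver, \emph{Duality and the equations of Rees rings and tangent algebras}, arXiv:2406.06766.

\bibitem{Weyman} J. Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge Univ. Press, 2003.

\end{thebibliography}

\end{document}
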